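# Constant-factor translational packing of hyperdisks of arbitrary radii

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alt, Cabello, Cheong, Park and Seiferth gave a constant-factor approximation for packing $d$-dimensional unit balls, by translations, into a minimum-volume container in $\mathbb R^{d+1}$. They asked whether balls of different radii can be handled. We give a constant-factor approximation for arbitrary radii in every fixed dimension, for axis-parallel boxes, arbitrary boxes and convex containers. The result extends to all convex bodies of revolution, with arbitrary sizes, aspect ratios and axes. The main step characterizes the optimum for flat objects, up to a constant factor, by a maximum-weight antichain of spanning-tree edges.

## 1. Introduction

Throughout, $d\ge1$ is fixed and $D=d+1$. A *hyperdisk* is a $d$-dimensional ball in $\mathbb R^D$. A *packing* of compact convex sets consists of one translate of each, with pairwise disjoint relative interiors. We seek a packing in a container of minimum volume.

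### Previous results

Alt, Cabello, Cheong, Park and Seiferth [1] approximate the optimum for **unit** hyperdisks within $4(3D)^D$ for axis-parallel boxes, and within $D^{O(D)}$ for arbitrary boxes and convex containers. Their method extends to congruent copies of a fixed flat shape. They leave hyperdisks of different radii as an open problem.

Aamand, Abrahamsen and Bartlmae [2] recall that problem in their recent work on arbitrary convex polyhedra in $\mathbb R^3$. For axis-parallel boxes they obtain the ratio $n^{o(1)}$ from the Wang–Zahl Kakeya theorem. A stronger, formally verified tube estimate improves this to $O(\log^{69}n)$, and a claimed maximal estimate would give $O(\log^7 n)$. Their algorithm treats size classes separately.

In the online setting, unit hyperdisks admit the competitive ratio $O(\log^2 n)$. Arbitrary radii force a polynomial ratio for deterministic algorithms when $d\ge2$ [3]. In the plane, constant offline ratios are known for all convex polygons [4, 5].

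To our knowledge, no constant ratio was known for hyperdisks of different radii for any $d\ge2$.

### New results

A *spheroid* is an origin-centred ellipsoid with $d$ semi-axes of length $r>0$ and one semi-axis of length $s\ge0$, whose direction is called the axis. A compact convex set $K$ is *$\gamma$-spheroidal* if
$$c+E\subseteq K\subseteq c+\gamma E$$
for some point $c$ and spheroid $E$. The input specifies $c$, $r$, $s$ and the axis by rational numbers. Examples are:

- hyperdisks of any radii, with $\gamma=1$;
- flat $d$-dimensional convex shapes, not necessarily similar, whose diameter is at most $\gamma$ times their inradius;
- all convex bodies of revolution, with $\gamma=D$ up to rounding, since the John ellipsoid [6] inherits the symmetries of the body.

**Theorem 1.** Fix $d$ and $\gamma$. Given $n$ $\gamma$-spheroidal objects in $\mathbb R^D$, a deterministic polynomial-time algorithm computes

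(a) a packing in an axis-parallel box whose volume is at most $C$ times that of every axis-parallel box admitting a packing;

(b) a packing in a box whose volume is at most $C$ times that of every convex container admitting a packing.

Here $C=(\gamma D)^{O(D)}$ is independent of $n$ and of the sizes of the objects.

This answers the question of [1] for all three container types. The dependence on the dimension has the same form as in [1]. Our numerical constants are much larger, and we have not optimized them.

### Approach

As in [1], stacking disks of one size corresponds to a tour through their slopes. With many sizes, small disks must go into the gaps between larger ones, through an unbounded number of generations. We therefore cannot lose a constant fraction of the space in each generation.

Our algorithm cuts out dense parts of each tour and inserts them into existing gaps, thinnest gaps first. We bound its cost by the weight of an antichain of spanning-tree edges, and show that every such antichain is a lower bound on the optimum.

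We use two classical ideas: Bird's cost allocation for spanning trees [7] and the 2-opt move for tours [8]. Sections 2–5 treat flat objects, and Section 6 deduces Theorem 1.

## 2. Plates and tokens

Write points of $\mathbb R^D$ as $(x,z)$ with $x\in\mathbb R^d$, and let $|\cdot|$ be the maximum norm. Put
$$A=128,\qquad B=A^8,\qquad \Lambda=4Ad,\qquad M=(4A+1)^{2d},$$
$$\rho_k=B^{-k},\qquad \|a\|_k=\rho_k|a|.$$
Since $M\le 2^{19d}$, we have
$$B^d\ge 2^{15}M^2. \tag{1}$$

The *plate* of width $\rho$, slope $a\in\mathbb R^d$ and thickness $t\ge0$ is
$$\Pi(\rho,a,t)=\{(x,z): |x|\le\rho/2,\ |z-a\cdot x|\le t/2\}.$$
In Sections 2–5 we are given a *normalized* family of $n$ plates. This means that each plate has width $\rho_k$ for an integer $k\ge0$, called its *level*, and satisfies $\|a\|_k\le1$ and $t\le1$. We also require that some plate has level $0$. Let $L$ be the largest level.

**Ordering the slopes.** Let $S$ consist of $0$ and the slopes of all plates. Set $k(0)=0$. For $v\ne0$, let $k(v)$ be the least level of a plate with slope $v$.

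List $S$ starting with $0$, in order of nondecreasing level. Within a level, always take next a point closest to the set of points already listed. For $v\ne0$, let $p(v)$ be a nearest earlier point and let $\ell(v)=|v-p(v)|$. Let $\sigma(v)$ be the integer power of $A$ with
$$\sigma(v)/A<\ell(v)\le\sigma(v).$$

A *cell of side $\sigma$* is a half-open cube of the grid $\sigma\mathbb Z^d$. We use only sides that are powers of $A$, so the grids are nested. The *first point* of a cell is the earliest listed point of $S$ in it.

**Tokens.** A token $x$ has a level $k_x$, an anchor $a_x\in S$, a size $h_x$, and the weight $w(x)=\rho_{k_x}^dh_x$. There are two kinds.

- For each $v\ne0$ and each $k$ with $k(v)\le k\le L$, the *edge token* $(v,k)$ has level $k$, anchor $v$ and size $\rho_k\sigma(v)$. It is a *base token* if $k=k(v)$.
- Each plate $\Pi(\rho_k,a,t)$ has a *plate token* of level $k$. Its size $h$ is the least power of $A$ that is at least $\max(t,1/n)$. Its anchor is the first point of the cell of side $h/\rho_k$ containing $a$.

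All sizes are powers of $A$. They are at most $1$, because $\ell(v)\le|v|$ and the family is normalized.

Write $x\succ y$ if
$$k_x<k_y,\qquad h_x>h_y,\qquad \|a_x-a_y\|_{k_y}\le h_x/8.$$
Informally, the space reserved for $x$ can then be reused for $y$. An *antichain* is a set of tokens with no related pair. Let $W$ be the maximum weight of an antichain, and let $V$ be the total weight of the plate tokens.

**Theorem 2.** For every normalized family of plates, the following hold.

(a) Let $U$ be the union of pairwise disjoint translates of the plates, and let $U^+=U+[-1,1]e_D$. Then $1+V+W\le 2^{O(d)}\operatorname{vol}(U^+)$.

(b) In polynomial time, the plates can be packed into at most $3+V+2^{15}MW$ copies of $[0,1]^d\times[0,5\Lambda]$.

**Example.** Let $d=2$ and $\Gamma_k=\rho_k^3\mathbb Z^2\cap[0,1)^2$. For $0\le k\le L$, take plates of level $k$ and thickness zero, one for each slope in $\Gamma_k$. Then $L=\Theta(\log n)$, and the base tokens of each level $k\ge1$ have total weight $\Theta(1)$.

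The weight of a base token $(v,k)$ is the area of the square $v+[0,\rho_k^3)^2$. Base tokens whose squares intersect are related. Hence an antichain of base tokens weighs at most $1$.

Now translate each $\Gamma_k$ with $k\ge1$ by $e_1/(2\rho_k)$. This only shears each size class. But the base tokens of size $\rho_k^4$, over all levels $k\geq 1$, now form an antichain of weight $\Omega(\log n)$. Thus the interaction between size classes can change the answer by a logarithmic factor.

## 3. The lower bound

The following lemma is a form of Bird's observation [7].

**Lemma 3.** Let $F\subseteq S\setminus\{0\}$ consist of points of one level $k$, and let $v^*$ be its earliest point. Every path through $F$ has length at least $\sum_{v\in F\setminus\{v^*\}}\ell(v)$.

*Proof.* In the complete graph on the points of level at most $k$, contract $0$ and all points of lower level to a root. The edges $vp(v)$ with $k(v)=k$ are those chosen by Prim's algorithm, so they form a minimum spanning tree.

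Delete the edges $vp(v)$ for $v\in F\setminus\{v^*\}$ and add the path. Every vertex still reaches $F$ or the root by following $p$. The path connects $F$, and $v^*$ reaches the root through earlier points. The new graph is connected, so it weighs at least as much as the tree. ∎

*Proof of Theorem 2(a).* A plate of level $0$ gives $\operatorname{vol}(U^+)\ge1$. Also $V\le A(\operatorname{vol}(U)+1)$.

Let $W_0$ be the maximum weight of an antichain of base tokens. For fixed $m$, the map $(v,k(v)+m)\mapsto(v,k(v))$ preserves $\succ$ in both directions and multiplies weights by $B^{m(d+1)}$. Hence
$$W\le V+W_0\sum_{m\ge0}B^{-m(d+1)}\le V+2W_0.$$

It remains to bound $W_0$. Let $X$ be an antichain of base tokens, which we identify with their anchors. For $v\in X$, choose a plate with slope $v$ and level $k(v)$. In $U$, its middle section is the graph of an affine function $f_v$ with gradient $v$ over a cube of side $\rho_{k(v)}$. Let $q_v$ be the concentric cube of half that side.

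If $v\ne v'$, $k(v)\le k(v')$ and $x\in q_v\cap q_{v'}$, then
$$|f_v(x)-f_{v'}(x)|\ge\tfrac14\|v-v'\|_{k(v')}. \tag{2}$$
Otherwise, moving $x$ by at most $\rho_{k(v')}/4$ along a suitable coordinate would produce a common point of the two plates.

Define
$$H_v=\{(x,z):x\in q_v,\ |z-f_v(x)|\le h_v/(8A)\}\subseteq U^+.$$
Suppose that $H_v$ meets $H_{v'}$ and $k(v)<k(v')$. Since $v$ is listed before $v'$, (2) gives
$$h_{v'}/A<\rho_{k(v')}\ell(v')\le\|v-v'\|_{k(v')}\le\max(h_v,h_{v'})/A.$$
This forces $h_v>h_{v'}$ and then $v\succ v'$, a contradiction. So the sets $H_v$ of different levels are disjoint.

Fix a vertical line. Let $J$ be a component of its intersection with $\bigcup_{v\in X}H_v$, and let $F$ be the set of $v$ contributing to $J$. All points of $F$ have the same level $k$.

By (2), visiting $F$ in order of height gives a path of length at most $4|J|/\rho_k$. Lemma 3 and the inequality $h_v<A\rho_k\ell(v)$ give $\sum_{F\setminus\{v^*\}}h_v\le4A|J|$. Also $h_{v^*}\le4A|J|$, because $J$ contains the interval of $v^*$. Thus $\sum_Fh_v\le8A|J|$.

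Summing over components and integrating over vertical lines gives $2^{-d}w(X)\le8A\operatorname{vol}(U^+)$. ∎

## 4. The algorithm

The algorithm runs rounds $k=0,\dots,L$, and round $k$ places the plates of level $k$. In the description of round $k$, distances between slopes are measured by $\|\cdot\|_k$.

### 4.1 The walk

A *step* $e$ has a start and an end in $S$, a size $h_e$, and an anchor $a_e$, which is one of its endpoints. Its endpoints are at distance at most $2h_e$. A *walk* is a sequence of steps, each starting where the previous one ends.

For $v\ne0$, let $\pi(v)$ be the first point of the cell of side $\sigma(v)$ containing $p(v)$. Then $\pi(v)$ precedes $v$, and $|v-\pi(v)|\le2\sigma(v)$. The edges $v\pi(v)$ with $k(v)\le k$ form a tree rooted at $0$. Give the edge $v\pi(v)$ the size and anchor of the token $(v,k)$. For each plate token of level $k$, add a loop of that size at its anchor.

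The initial walk of round $k$ is the depth-first traversal in which, at each vertex, child edges and loops are handled in order of nondecreasing size. Each edge gives two steps and each loop gives one. We call these *token steps*.

Let $h$ be a power of $A$. Relative to $h$, we use the following terms.

- A step is *long* if its size is at least $h$, and *short* otherwise.
- A *fine cell* is a cell of side $h/(A\rho_k)$. It has diameter $h/A$.
- An end of a long step is *exposed* if, in the walk, it is not adjacent to another long step.

Initially,
$$\text{each fine cell contains at most four exposed ends.} \tag{3}$$
To see this, note that every endpoint of a long step is the first point of its fine cell. This holds for $\pi(v)$ and for loops by construction, and for $v$ because $\ell(v)>\sigma(v)/A$. At any one vertex, the sorted order allows at most two transitions between long and short steps. The two ends of the walk account for at most two more exposed ends.

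### 4.2 Slabs and gaps

A *slab* of round $k$ is the region between the graphs of two affine functions over a cube of side $\rho_k$. Its *central height* is its height over the centre of that cube.

Each step will receive a slab. We also create *fillers*, which have a size, an anchor and a slab, but do not belong to the walk. Steps and fillers are called *pieces*. A piece $e$ of round $k$ has weight $w(e)=\rho_k^dh_e$. We maintain the following invariant.

> **(G)** The slab of $e$ has central height in $[2\Lambda h_e,4\Lambda h_e]$, and the slopes of its two faces are within $4Ah_e$ of $a_e$.

Under (G), the height differs from the central height by at most $\frac d2\cdot8Ah_e=\Lambda h_e$. It therefore lies in $[\Lambda h_e,5\Lambda h_e]$ everywhere. The volume of the slab lies in $[2\Lambda w(e),4\Lambda w(e)]$.

To *stack* consecutive steps, put their slabs on top of each other over a common base. The slab of $e$ has its start as bottom slope, its end as top slope, and central height exactly $2\Lambda h_e$. This satisfies (G).

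The slab of a loop $e$ holds the corresponding plate. Indeed, the centred plate deviates vertically from the middle plane of the slab by at most $dh_e/2+h_e/2<\Lambda h_e$.

All other slabs are *gaps*, and we identify a gap with its piece. In round $k$, gaps from earlier rounds are *old*, and pieces of round $k$ are *new*. Subdividing the base of an old gap $R$ into cubes of side $\rho_k$ divides $R$ into *columns*. A column is *free* if no part of it has been used. Let $n_R$ be the number of free columns at the start of the round, and put
$$q_R=\lfloor n_R/(16M)\rfloor.$$

### 4.3 Stages

For each size $h$ of an old gap, in increasing order, perform the following *stage $h$*.

**1. Cut the walk into blocks.** Each long step is a block. Cut each maximal run of short steps greedily into *strands* of total size in $[h/64,h/32)$, followed by at most one *remainder* of total size less than $h/64$.

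The *type* of a strand is the unordered pair of fine cells containing its two ends. For each type $\tau$ that occurs, fix a point $y_\tau$ in one of its cells. Both cells, and all vertices of all strands of type $\tau$, lie within $h/16+2h/A\le h/8$ of $y_\tau$.

Say that $\tau$ is *near* an old gap $R$ of size $h$ if $\|y_\tau-a_R\|_k\le2h$. A ball of radius $2h$ meets at most $(4A+1)^d$ fine cells, so at most $M$ types are near $R$.

**2. Make moves.** Repeat the following while possible. Choose a type $\tau$ with at least three remaining strands, and an old gap $R$ of size $h$ near it, such that the pair $(R,\tau)$ has made fewer than $q_R$ moves.

Among three strands of type $\tau$ there are two, $\alpha$ and $\alpha'$, that start in the same cell and end in the same cell. Replace the block sequence
$$\omega_1\,\alpha\,\omega_2\,\alpha'\,\omega_3
\qquad\text{by}\qquad
\omega_1\,\overline{\omega_2}\,\omega_3,$$
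where the bar denotes reversal. This creates at most two new junctions between blocks. At each of them, the two adjacent block ends lie in one cell of $\tau$. Thus consecutive blocks always end and start in the same fine cell.

The steps of $\alpha$ and $\alpha'$ are the *contents* of the move. Place them in a free column of $R$ as follows.

The column has central height between $\Lambda h$ and $5\Lambda h$. The stacks of the two strands together need less than $\Lambda h/8$. Divide the remaining central height into equal parts, each in $[2\Lambda h/A,4\Lambda h/A]$. There are at least $3$ and at most $5A/2$ parts.

Each part becomes a filler of size $h/A$ with anchor $y_\tau$. Put one filler below the first stack, one between the stacks, and the rest on top. Faces between consecutive fillers get slope $y_\tau$.

The faces of $R$ have slopes within $2h+4Ah/B\le 3h$ of $y_\tau$, so every filler satisfies (G). In particular, all these slabs have positive height everywhere, and they partition the column. We call $R$ the *parent* of the contents and the fillers.

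**3. Repair the walk.** When no move is possible, insert a *jump* at every new junction that is still present. A jump is a step of size $h/A$ joining the two adjacent block ends. It *belongs* to the move that created the junction. Fillers likewise belong to the move that created them.

A jump stays in the walk and receives its slab, and its parent if any, later.

A stage neither removes nor creates steps of size at least $h$, and it never separates two consecutive such steps. Hence (3) holds throughout each stage, relative to the size of that stage.

### 4.4 The end of a round

Cut the remaining walk into parts of total size at most $2$, all but the last of total size at least $1$. Stack each part in a fresh box $[0,\rho_k]^d\times[0,5\Lambda]$. It fits because every endpoint $v$ satisfies $\|v\|_k\le1$, and $4\Lambda+d\le5\Lambda$. These pieces have no parent, and we call them *roots*.

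The loop slabs of all rounds have disjoint interiors, so the plates are packed.

### 4.5 Basic properties

The construction has the following properties.

- **(P1)** For a move of stage $h$, the contents have total size at least $h/32$. Its jumps have total size at most $h/64$, and its fillers at most $5h/2$.
- **(P2)** The contents, jumps and fillers of that move have size at most $h/A$ and anchors within $h/8$ of $y_\tau$. Hence a piece $e$ of round $k$ with parent $R$ satisfies $h_e<h_R$ and $\|a_e-a_R\|_k\le3h_R$.
- **(P3)** A round uses at most $n_R/16$ columns of $R$, and hence at most $5/16<1/3$ of its free volume. Some column always remains free, so $n_R\ge B^d$ in every round. By (1), $q_R\ge n_R/(32M)$.

Call a type *busy* if at least three of its strands remain at the end of its stage. Call an old gap *quiet* if no busy type is near it.

**Lemma 4.** Let $R$ be a quiet gap of size $h$. At the end of stage $h$, the steps of the walk with size less than $h$ and anchor within $h$ of $a_R$ have total size at most $Mh$.

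*Proof.* Each such step lies in a strand, lies in a remainder, or is a jump of this stage. Consider the blocks that contain such a step or are adjacent to such a jump.

The strands among them have types near $R$, so there are at most $2M$. The remainders among them lie within $2h$ of $a_R$. By (3), that ball contains at most $4M$ exposed ends. When it was formed, each remainder ended at its own exposed end or at the end of the walk. So there are at most $4M+1$ remainders.

Each jump in question is adjacent to one of these strands or remainders, or to an exposed end in the ball. There are thus at most $2(6M+1)+4M$ jumps. The total size is at most
$$(6M+1)h/32+(16M+2)h/128\le Mh.\qquad ∎$$

**Running time.** The initial walk has at most $3n$ steps. A move removes at least four steps and adds at most two. Each round therefore has $O(n)$ moves and pieces.

Columns are not listed explicitly. For each gap we store the used subcubes of its base in a search tree of depth at most $L$, which suffices to count free columns and find one. All face slopes are points of $S$ or points $y_\tau$, which can be chosen as grid corners. Heights are computed from the parent's faces by affine operations and one division by an integer at most $5A/2$. Thus bit lengths and running time are polynomial.

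## 5. Analysis

Let $\operatorname{fr}_k(G)$ be the unused volume of a gap $G$ after round $k$. For a set $\mathcal F$ of gaps from rounds at most $k$, let $\operatorname{top}(\mathcal F)$ consist of its members that have no parent in $\mathcal F$. Define
$$\Psi_k(\mathcal F)=\sum_{G\in\mathcal F}\operatorname{fr}_k(G)+\Lambda\rho_k^d\sum_{G\in\operatorname{top}(\mathcal F)}h_G.$$
The second term shrinks by the factor $B^d$ from one round to the next. This decrease will pay for the steps left over in Lemma 4.

A token $x$ is *$k$-below* $\mathcal F$ if $k_x\le k$ and some $G\in\mathcal F$ satisfies
$$h_x\le h_G,\qquad \|a_x-a_G\|_k\le Ah_G.$$
Let $W_k(\mathcal F)$ be the maximum weight of an antichain of such tokens.

**Proposition 5.** Let $\lambda=2^{16}M\Lambda$. Then $\Psi_k(\mathcal F)\le\lambda W_k(\mathcal F)$ for every $k$ and every set $\mathcal F$ of gaps from rounds at most $k$.

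*Proof.* We use induction on $k$. For $k=-1$ there are no gaps and both sides are zero. Fix $k\ge0$ and $\mathcal F$. All stages and moves below are those of round $k$, and $\|\cdot\|$ means $\|\cdot\|_k$.

**Step 1. Classify the old gaps.** A point $y$ is *$h$-clear* of a gap $R'$ if
$$\|y-a_{R'}\|>(h_{R'}+h)/4.$$
Process the old members of $\mathcal F$ in order of decreasing size. A member $R$ of size $h$ is *paid* if there is a busy type $\tau$ near $R$ such that $y_\tau$ is $h$-clear of all kept gaps of size greater than $h$. Otherwise $R$ is *kept*. Let $\mathcal K$ be the set of kept gaps, and put
$$T=\rho_k^d\sum_{R\in\operatorname{top}(\mathcal K)}h_R.$$

A move of stage $h$ and type $\tau$ is *clear* if $y_\tau$ is $h$-clear of all kept gaps of size at least $h$.

For each paid $R$, fix a type $\tau$ as in the definition. Since $\tau$ is busy, the pair $(R,\tau)$ made $q_R$ moves, which we call the *paying moves* of $R$. They are clear. Indeed, if an old $R'\in\mathcal F$ of size $h$ satisfies $\|y_\tau-a_{R'}\|\le h/2$, then $\tau$ is near $R'$, so $R'$ is also paid.

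A kept gap $R$ *follows* a kept gap $R'$ if
$$h_R<h_{R'},\qquad \|a_R-a_{R'}\|\le h_{R'}/4+3h_R.$$
A *leader* is a kept gap that follows none. Leaders have two properties.

*Every leader is quiet.* Suppose that a busy type $\tau$ is near a kept gap $R$. Since $R$ is not paid, a larger kept gap $R'$ satisfies $\|y_\tau-a_{R'}\|\le(h_{R'}+h_R)/4$. Then $R$ follows $R'$.

*Every leader lies in $\operatorname{top}(\mathcal K)$.* Suppose that a kept gap $R$ has a kept parent $R'$. Since $R$ is old, (P2) gives $\|a_R-a_{R'}\|\le3h_{R'}/B$. Then $R$ follows $R'$.

Finally, let $\mathcal N$ be the set of all old gaps $R$, whether in $\mathcal F$ or not, for which some $R'\in\mathcal K$ satisfies
$$h_R\le h_{R'},\qquad \|a_R-a_{R'}\|\le4h_{R'}.$$
Note that $\mathcal K\subseteq\mathcal N$.

**Step 2. Classify the new pieces.** A token step $e$ is *good* if $\|a_e-a_R\|>h_R/4$ for every kept $R$ with $h_R>h_e$. A jump or filler is *good* if it belongs to a clear move. All other new pieces are *bad*.

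Let $e$ be bad. Put $\varepsilon_0=0$ if $e$ is a token step, and $\varepsilon_0=Ah_e/2$ otherwise. There is a kept gap $R_0$ with
$$h_{R_0}>h_e,\qquad \|a_e-a_{R_0}\|\le h_{R_0}/4+\varepsilon_0.$$
For a token step this is the definition. For a jump or filler it follows from (P2), because its move has stage $Ah_e$ and is not clear.

Fix a sequence $R_0,\dots,R_m$ in which each gap follows the next and $R_m$ is a leader. Put $\varepsilon_j=4h_{R_{j-1}}$ for $j\ge1$. Induction on $j$ gives
$$\|a_e-a_{R_j}\|\le h_{R_j}/4+\varepsilon_j\le h_{R_j}. \tag{4}$$
Call the bad piece $e$ *late* if it is a root or if its parent has size greater than $h_{R_m}$. We prove three facts.

**(i) The late pieces have total weight at most $MT$.**

A late piece $e$ is not a filler, since the parent of a filler has size $Ah_e\le h_{R_m}$. If $e$ is a jump, it was created in stage $Ah_e\le h_{R_m}$. Hence $e$ is in the walk at the end of stage $h_{R_m}$. Now apply (4) and Lemma 4 to each leader, and use that leaders lie in $\operatorname{top}(\mathcal K)$.

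**(ii) A bad piece that is not late has its parent in $\mathcal N$.**

Its parent $R$ has $h_R\le h_{R_m}$. By (P2) and (4), $\|a_R-a_{R_m}\|\le4h_{R_m}$.

**(iii) Every step in the contents of a clear move is good or late.**

Let the move have stage $h$ and type $\tau$. Suppose that a step $e$ of its contents is bad and not late. Then $h\le h_{R_m}$. Take the least $j$ with $h_{R_j}\ge h$.

We have $\varepsilon_j\le4h/A$. For $j\ge1$, this follows from the minimality of $j$. For $j=0$, either $e$ is a token step, or it is a jump from an earlier stage and $Ah_e\le h/A$. By (P2) and (4),
$$\|y_\tau-a_{R_j}\|\le h/8+h_{R_j}/4+h/32<(h_{R_j}+h)/4.$$
This contradicts the assumption that the move is clear.

**Step 3. Select token steps to charge.** Let $\mathcal O$ be the smallest set of moves that contains

1. all paying moves;
2. the move to which any good jump or filler in $\mathcal F$ belongs;
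3. the move to which any good jump in the contents of a move of $\mathcal O$ belongs.

All moves in $\mathcal O$ are clear. Let $Z$ be the total weight of their contents. Let $X$ be the set of good token steps that lie in $\mathcal F$ or in these contents.

By (iii), every step of these contents is in $X$, is late, or is a jump belonging to a move of $\mathcal O$. By (P1), those jumps have total weight at most $Z/2$. With (i), this gives
$$Z\le2w(X)+2MT. \tag{5}$$

We claim that the token of each step in $X$ is $k$-below $\mathcal F$. This is immediate for steps in $\mathcal F$.

For the others, start from a move of stage $h$ and type $\tau$ included by rule 1 or rule 2. Each application of rule 3 leads to a strictly earlier stage. By (P2), the contents of all moves reached in this way have size at most $h/A$. Their anchors are within
$$\frac h8+\sum_{i\ge1}\frac{h}{4A^i}\le \frac h4$$
of $y_\tau$.

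- Under rule 1, $h=h_R$ for a paid gap $R\in\mathcal F$, and these anchors are within $3h_R$ of $a_R$.
- Under rule 2, $h=Ah_G$ for the jump or filler $G\in\mathcal F$. These sizes are then at most $h_G$, and these anchors are within $3Ah_G/8$ of $a_G$.

This proves the claim.

**Step 4. Compare antichains.** We show that
$$W_{k-1}(\mathcal N)\le W_k(\mathcal F),\qquad
W_{k-1}(\mathcal K)+\tfrac12w(X)\le W_k(\mathcal F). \tag{6}$$

If a token $x$ is $(k-1)$-below a gap $R$, then
$$h_x\le h_R,\qquad \|a_x-a_R\|\le Ah_R/B\le h_R/8. \tag{7}$$
For $R\in\mathcal N$, it follows that $x$ is $k$-below $\mathcal K$, and hence $k$-below $\mathcal F$. This proves the first inequality.

For the second, take an antichain that is $(k-1)$-below $\mathcal K$, and add the tokens of the steps in $X$. The added tokens have weight at least $w(X)/2$. They are mutually unrelated, since they all have level $k$.

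Suppose that a token $x$ of the first antichain, below $R\in\mathcal K$, is related to the token of some $e\in X$. Then $h_e<h_x\le h_R$, and (7) gives
$$\|a_e-a_R\|\le h_x/8+h_R/8\le h_R/4.$$
This contradicts the fact that $e$ is good. So the union is an antichain that is $k$-below $\mathcal F$, which proves (6).

**Step 5. Bound the potential.** By (G), a new gap $G$ contributes at most
$$\operatorname{vol}(G)+\Lambda w(G)\le\min\{\tfrac32\operatorname{vol}(G),\,5\Lambda w(G)\}$$
to $\Psi_k(\mathcal F)$. We divide the members of $\mathcal F$ into four groups.

*Kept gaps, and new gaps with a kept parent.* These new gaps occupy volume that was free in their parents before the round, and they are not in $\operatorname{top}(\mathcal F)$. A kept gap in $\operatorname{top}(\mathcal F)$ is also in $\operatorname{top}(\mathcal K)$. This group therefore contributes at most
$$\sum_{R\in\mathcal K}\operatorname{fr}_{k-1}(R)+\Lambda T.$$

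*New gaps with a parent in $\mathcal N\setminus\mathcal K$.* By (P3), they contribute at most
$$\tfrac32\cdot\tfrac13\sum_{R\in\mathcal N\setminus\mathcal K}\operatorname{fr}_{k-1}(R).$$

*All other new gaps.* By (ii), each is good or late. The good token steps are in $X$. The good jumps and fillers belong to moves of $\mathcal O$, so by (P1) they weigh at most $81Z$. This group contributes at most $5\Lambda\,(w(X)+MT+81Z)$.

*Paid gaps.* A paid gap $R$ contributes at most $6\Lambda n_R\rho_k^dh_R$. By (P1) and (P3), the contents of its paying moves weigh at least $n_R\rho_k^dh_R/(1024M)$. Different gaps have different paying moves, so this group contributes at most $6144M\Lambda Z$.

Adding the four bounds and using (5), we get
$$\Psi_k(\mathcal F)\le\tfrac12\sum_{R\in\mathcal K}\operatorname{fr}_{k-1}(R)+\tfrac12\sum_{R\in\mathcal N}\operatorname{fr}_{k-1}(R)+2^{14}M^2\Lambda T+2^{14}M\Lambda\,w(X).$$
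The second term in the definition of $\Psi_{k-1}(\mathcal K)$ equals $\Lambda B^dT$. By (1), therefore,
$$\Psi_k(\mathcal F)\le\tfrac12\Psi_{k-1}(\mathcal K)+\tfrac12\Psi_{k-1}(\mathcal N)+\tfrac\lambda4w(X).$$
Apply the induction hypothesis to both $\mathcal K$ and $\mathcal N$, and then use (6):
$$\Psi_k(\mathcal F)\le\tfrac\lambda2\bigl(W_k(\mathcal F)-\tfrac12w(X)\bigr)+\tfrac\lambda2W_k(\mathcal F)+\tfrac\lambda4w(X)=\lambda W_k(\mathcal F).\qquad ∎$$

*Proof of Theorem 2(b).* After the last round, the root slabs are partitioned into the loop slabs and the unused parts of all gaps. Applying Proposition 5 to the set of all gaps gives
$$2\Lambda\,w(\text{roots})\le2\Lambda V+\lambda W.$$
The bases of the fresh boxes therefore have total $d$-volume at most
$$\sum_k\rho_k^d+w(\text{roots})\le2+V+2^{15}MW.$$
These bases are cubes whose sides are powers of $1/B$. Placed on their grids in order of decreasing side, they fill unit cubes completely, except possibly the last one. ∎

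## 6. Proof of Theorem 1

Let $E_1,\dots,E_n$ be the spheroids of the objects. A packing of the objects contains a packing of the $E_i$, and a packing of the $\gamma E_i$ yields a packing of the objects. Here and below, an object is only replaced by a convex set with the same affine hull, so inclusions pass to relative interiors.

**Proposition 6.** Let $P$ be a given origin-centred box of positive volume that contains every $E_i$. In polynomial time, the $\gamma E_i$ can be packed into $N$ copies of $\beta P$, where $\beta=O(\gamma D^2)$ and
$$N\le2^{O(D)}\,\frac{\operatorname{vol}(U+P)}{\operatorname{vol}(P)}$$
for the union $U$ of any packing of the $E_i$.

*Proof.* Use coordinates aligned with $P$. Classify each spheroid by whether $s\le r$, and by a coordinate in which its axis $u$ has the largest absolute value. We pack the $2D$ classes separately. By symmetry, assume that the largest coordinate is $u_D$.

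**Flat spheroids ($s\le r$).** Put $a=-(u_1,\dots,u_d)/u_D$. Then
$$E\subseteq\Pi(2r,a,2Ds)\subseteq2D\,E.$$
For the first inclusion, take $u$ to be a unit vector. Then $|u_D|\ge D^{-1/2}$ and $u\cdot(x,z)=u_D(z-a\cdot x)$.

For the second, write $(x,z)=(x,a\cdot x)+(0,z-a\cdot x)$. The first summand is orthogonal to $u$ and has Euclidean length at most $Dr$. The second has length at most $Ds$. Both lie in $D\,E$.

Dilate each plate by a factor in $[\gamma,\gamma B)$ so that all ratios of widths are powers of $B$. The resulting plates satisfy
$$\gamma E_i\subseteq\Pi_i\subseteq\mu E_i\subseteq\mu P,\qquad \mu=2D\gamma B.$$
Rescale $x$ so that the largest width is $1$, and rescale $z$ so that $\mu P$ has height $1$. The family is now normalized, and all horizontal sides of $\mu P$ are at least $1$.

The set $2\mu U$ contains pairwise disjoint translates of the plates, and $[-1,1]e_D\subseteq2\mu P$. By Theorem 2, the algorithm uses at most $2^{O(d)}\operatorname{vol}(2\mu(U+P))$ boxes $[0,1]^d\times[0,5\Lambda]$. One copy of $5\Lambda\mu P$ holds at least $\operatorname{vol}(\mu P)$ such boxes. This gives the required bound on $N$, since the rescaling preserves ratios of volumes.

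**Long spheroids ($s>r$).** Here the volume lower bound suffices. We use a multidimensional version of sorting by slope, the method used in the plane in [4].

Put $b=(u_1,\dots,u_d)/u_D$, and define the *rod*
$$\operatorname{Rod}(l,b,t)=\{(x,z):|z|\le l/2,\ |x-zb|\le t/2\}.$$
Then
$$E\subseteq\operatorname{Rod}(2s,b,4r)\subseteq3D\,E.$$
The first inclusion holds because $|b|\le1$ and every point of $E$ is within distance $r$ of the axis. For the second, write $(x,z)=z(b,1)+(x-zb,0)$. The summands lie in $D\,E$ and $2D\,E$, respectively.

Dilate each rod by a factor in $[\gamma,2\gamma)$ so that its length $l$ is a power of two. All rods now lie in $P'=6D\gamma P$. Let $P'$ have sides $m_1,\dots,m_d,H$, and put $m=m_1\cdots m_d$. Every rod satisfies $l\le H$ and $l|b_j|+t\le m_j$ for all $j$.

For each length $l$, divide the rods into batches with $\sum t^d\le m$, so that all but at most one batch have $\sum t^d>m/2$.

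Fix a batch. We assign to its rods interior-disjoint subboxes of $\prod_j[0,9m_j]$, recursively. The invariant for a box $Q$ and its set of rods is that
$$\operatorname{vol}(Q)\ge9^d\Sigma,\quad\text{where }\Sigma=\sum t^d,$$
and that every side of $Q$ is at least $\max t$. The longest side of $Q$, say in coordinate $j$, is then at least $9\max t$. Sort the rods by $b_j$ and cut $Q$ in coordinate $j$, in the same order, as follows.

- If every rod has $t^d\le\Sigma/3$, split the sorted list into two parts, each with sum at least $\Sigma/3$. Cut $Q$ proportionally.
- Otherwise, choose a rod with $t^d>\Sigma/3$. Let $\Sigma^-$ and $\Sigma^+$ be the sums before and after it. Cut $Q$ in the proportions $(\Sigma^-+t^d/3):(t^d/3):(\Sigma^++t^d/3)$, and assign the middle box to this rod.

Each part receives at least one ninth of the longest side, so all its sides are at least $\max t$. The parts on which we recurse receive at least their proportional share of the volume. Hence the invariant is preserved.

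Put the bottom face of each rod in its box, at $z=0$. Any two bottom faces are separated in some coordinate $j$, in the order of their values $b_j$. They therefore remain separated as $z$ increases. The batch fits in $\prod_j[-m_j,10m_j]\times[0,l]$.

The heights of all batches sum to at most $2H+2\sum_i l_it_i^d/m$. Moreover, $\sum_il_it_i^d\le(6D\gamma)^D\operatorname{vol}(U)$. Stacking the batches greedily uses at most $3+2\operatorname{vol}(U)/\operatorname{vol}(P)$ copies of $11P'$. ∎

*Proof of Theorem 1.* Apply Proposition 6 and put the $N$ copies of $\beta P$ in a row. This gives a box, oriented like $P$, of volume at most
$$(\gamma D)^{O(D)}\operatorname{vol}(Q+P)$$
for every feasible container $Q$. It remains to choose $P$.

For (a), let $P$ be the smallest axis-parallel box containing all $E_i$. Each side of $P$ is at most the corresponding side of any feasible axis-parallel box $Q$. Hence $\operatorname{vol}(Q+P)\le2^D\operatorname{vol}(Q)$.

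For (b), let $Y=\operatorname{conv}\bigcup_iE_i$. Choose an origin-centred box $P$ with $Y\subseteq P\subseteq\kappa Y$, where $\kappa=D^{O(1)}$. To find one, compute in polynomial time an ellipsoid that approximates the symmetric body $Y$ within a dilation factor $D^{O(1)}$ [9, §4.6]. Then take its bounding box along a sufficiently accurate rational approximation of its axes.

Every feasible convex container $Q$ satisfies $Y\subseteq Q-Q$. So $Q+P$ lies in a translate of $(1+\kappa)(Q-Q)$. The Rogers–Shephard inequality [10] states that $\operatorname{vol}(Q-Q)\le\binom{2D}{D}\operatorname{vol}(Q)$. It gives $\operatorname{vol}(Q+P)\le D^{O(D)}\operatorname{vol}(Q)$.

Finally, if $P$ in (a) or $Y$ in (b) has volume zero, then all objects are parallel to one hyperplane, which in (a) is a coordinate hyperplane. Placing them side by side in that hyperplane gives volume zero. ∎

The overlapping-bins argument of [3] also gives a result for bin packing.

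**Corollary 7.** Fix $d$, $\gamma$ and $0<\delta<1$. Packing $\gamma$-spheroidal objects of coordinate widths at most $1-\delta$ into the minimum number of unit cubes, by translations, has a polynomial-time constant-factor approximation.

*Proof.* Apply Proposition 6 with $P$ a unit cube. For an optimal bin packing, $\operatorname{vol}(U+P)\le2^D\,\mathrm{OPT}$. We therefore obtain $O(\mathrm{OPT})$ cubes of side $\beta$. Within each, every object lies in one of at most $(\beta/\delta+1)^D$ unit cubes whose lower corners form a grid of spacing $\delta$. Use these unit cubes as bins. ∎

In $\mathbb R^3$, Theorem 1 covers every convex body whose John ellipsoid has two comparable axes. It does not cover planks with three widely different side lengths, and a constant ratio for general convex polyhedra remains open.

## References

1. H. Alt, S. Cabello, O. Cheong, J. Park, N. Seiferth. Packing $d$-dimensional balls into a $d+1$-dimensional container. *Computational Geometry*, 2026. arXiv:2110.12711.
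2. A. Aamand, M. Abrahamsen, S. Bartlmae. Polylogarithmic approximation for packing convex polyhedra. arXiv:2611.26352, 2026.
3. A. Aamand, M. Abrahamsen, S. Bartlmae, A. Khan, L. Kleist, C. D. Tóth. Online geometric packing through online TSP scheduling. arXiv:2607.22179, 2026.
4. H. Alt, M. de Berg, C. Knauer. Approximating minimum-area rectangular and convex containers for packing convex polygons. *Journal of Computational Geometry* 8, 2017.
5. A. Kurpisz, S. Suter. Improved approximations for translational packing of convex polygons. ESA 2023. arXiv:2308.08523.
6. F. John. Extremum problems with inequalities as subsidiary conditions. In *Studies and Essays Presented to R. Courant*, 1948.
7. C. G. Bird. On cost allocation for a spanning tree: a game theoretic approach. *Networks* 6, 1976.
8. G. A. Croes. A method for solving traveling-salesman problems. *Operations Research* 6, 1958.
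9. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
10. C. A. Rogers, G. C. Shephard. The difference body of a convex body. *Archiv der Mathematik* 8, 1957.
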